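# Exact Height Limits for Vector Rogue Waves and Modulation Instability in the Defocusing Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how high a wave can grow on a plane-wave background of the defocusing $N$-component nonlinear Schrödinger equation. Rogue waves of all orders obey an exact sum rule, and the supremum of their intensity is the intensity of a reduced plane wave. It exceeds the background precisely when there is baseband modulation instability (MI). A second sharp ceiling, given by an elementary integral, holds for breathers and persists for all time under small localized perturbations. Passband MI, which creates no rogue wave, can produce the higher peaks.

*Introduction.–* A rogue wave rises from a uniform background, reaches a large height and disappears. Such events are studied in water, in optical fibers and in cold gases. Their standard model is the focusing nonlinear Schrödinger equation (NLSE). Its rational solutions of order $n$ reach $2n+1$ times the background amplitude [1], so that model sets no limit on height.

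Baronio *et al.* [2] found rogue waves in the defocusing two-component vector NLSE (VNLSE). They showed that their solutions exist exactly when the MI band extends to zero frequency (baseband MI). This criterion has been extended to other models [3] and to fundamental rogue waves with any number of components [4,5]. It has also been derived from the dispersionless limit [6]. Dark vector rogue waves have been observed [7], and higher-order solutions [8] and homoclinic breathers [9] have been constructed.

These works decide whether a rogue wave exists, or study particular solutions. How large can the total intensity become when the order and all parameters are arbitrary? And is baseband MI needed for a high peak?

In this Letter we answer both questions for every $N$. We replace the existence criterion of [2,5] by an identity that gives the exact maximal gain of rogue waves. We then bound arbitrary solutions in terms of a conserved reflection coefficient, and deduce a sharp ceiling for MI of either kind.

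Several tools are borrowed. Our bound for arbitrary solutions uses the trace-formula method of Gesztesy and Simon [10] and reflection coefficients in the spirit of Remling [11]. Its scalar reflectionless case is known [12], as are related bounds for scalar finite-gap waves [13]. The conformal geometry below appears in free probability [14], and the reduced plane wave comes from the Riemann surface of an Angelesco system [15].

*Defocusing VNLSE and its plane waves.–* For a row vector $E(x,t)\in\mathbb C^N$, $N\ge2$, the equation is

$$iE_t+E_{xx}-2|E|^2E=0. \tag{1}$$

The background is

$$E^0_j=a_je^{i\theta(q_j)},\qquad \theta(\chi)=\chi x-(\chi^2+2\rho_0)t,\qquad \rho_0=\sum_j a_j^2, \tag{2}$$

with $a_j>0$ and distinct real $q_j$. Define

$$\lambda(\chi)=\chi+\sum_j\frac{a_j^2}{\chi-q_j},\qquad \omega(\chi)=\sum_j\frac{a_j^2}{|\chi-q_j|^2}. \tag{3}$$

Linear perturbations proportional to $e^{iQ(x-2ct)}$ satisfy $\lambda(c+Q/2)=\lambda(c-Q/2)$ [4,5]. Thus baseband MI, in the sense of the $Q\to0$ criterion of [2], means that $\lambda'$ has a nonreal zero. We exclude throughout the threshold case in which $\lambda'$ has a multiple real zero.

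A superscript $\pm$ denotes intersection with the half-plane $\mathbb C^\pm$. Since $\omega$ decreases with $|\mathrm{Im}\,\chi|$, the set $\Omega=\{\omega>1\}$ consists of $k$ Jordan domains $\Omega_i$ with disjoint closures. Each meets $\mathbb R$ in an interval $I_i$ containing $N_i\geq1$ of the $q_j$. Put $I=\bigcup I_i$, and let $D$ be the exterior of $\overline\Omega$ on the sphere.

Because $\mathrm{Im}\,\lambda=(1-\omega)\,\mathrm{Im}\,\chi$, the function $\lambda$ maps $D^+$ and each $\Omega_i^-$ properly onto $\mathbb C^+$. Counting preimages of a large $\lambda$ gives the degrees $1$ and $N_i$. Hence $\lambda$ maps $D$ conformally onto the complement of $k$ disjoint intervals $\Gamma_i=\lambda(\partial\Omega_i)$. We call $\Gamma=\bigcup\Gamma_i$ the gap set.

On $\mathbb R$ we have $\lambda'=1-\omega$, so the real zeros of $\lambda'$ are the $2k$ endpoints of the $I_i$. The other zeros form $N-k$ conjugate pairs, and lie in $\Omega$ by the triangle inequality. Therefore *baseband MI is present if and only if $k<N$*. Integrating $\lambda'$ over $\mathbb R\setminus I$ gives the total gap length

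$$|\Gamma|=\int_{\mathbb R}\min\{1,\omega(s)\}\,ds. \tag{4}$$

There is a $k$-component plane wave with the same gap set. To construct it, slit one sphere along $\Gamma$, and for each $i$ glue to it crosswise a sphere slit along $\Gamma_i$. The resulting surface has genus zero. Let $z$ be its uniformizing coordinate, normalized by $z=\lambda+O(1/\lambda)$ at infinity on the first sheet. This coordinate commutes with conjugation, and $\mathrm{Im}\,z>0$ on the upper half of the first sheet and the lower halves of the others. So the projection to the $\lambda$-sphere is

$$\tilde\lambda(z)=z+\sum_{i=1}^k\frac{\tilde a_i^2}{z-\tilde q_i},\qquad \tilde a_i>0,\quad \tilde q_i\in\mathbb R. \tag{5}$$

Its domains $\tilde D$ and $\tilde\Omega_i$ are the sheets. The two ceilings of this paper are

$$\rho_{\rm RW}=\sum_{i=1}^k\tilde a_i^2,\qquad \rho_{\rm MI}=\frac{|\Gamma|^2}{16}. \tag{6}$$

Let $\Sigma=\bigcup_i\{s\in I_i:\lambda(s)\in\Gamma_i\}$. On $I_i$ the function $\lambda$ decreases, and it takes every real value between two consecutive poles. It avoids $\Gamma_i$ to the left of the first pole and to the right of the last. Hence $\Sigma$ consists of $N-k$ compact intervals.

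Define $z(\chi)$ by $\tilde\lambda(z)=\lambda(\chi)$, choosing $z\in\tilde D$ for $\chi\in D$ and $z\in\tilde\Omega_i$ for $\chi\in\Omega_i\setminus\Sigma$. The two choices agree on $\partial\Omega_i$. So $z(\chi)$ is holomorphic on $\mathbb C\setminus\Sigma$, commutes with conjugation and maps $\mathbb C^\pm$ onto $\mathbb C^\pm$. Moreover $\mathrm{Im}\,z(s+i0)>0$ inside $\Sigma$, and

$$z(\chi)=\chi+\frac{\rho_0-\rho_{\rm RW}}{\chi}+O(\chi^{-2}). \tag{7}$$

*Darboux solutions and rogue waves.–* Equation (1) is the compatibility condition of the following system for $\Phi=(\phi;f)\in\mathbb C\oplus\mathbb C^N$:

$$\Phi_x=i\begin{pmatrix}\lambda&-E\\E^\dagger&0\end{pmatrix}\Phi,\qquad 
\Phi_t=\begin{pmatrix}-i(\lambda^2+|E|^2)&i\lambda E+E_x\\-i\lambda E^\dagger+E^\dagger_x&iE^\dagger E\end{pmatrix}\Phi. \tag{8}$$

For real $\lambda$ it preserves the form $J=\mathrm{diag}(1,-1,\dots,-1)$. For $E=E^0$ and $\lambda=\lambda(\chi)$ it has the solution $\Phi^0(\chi)$ with $\phi=e^{i\theta(\chi)}$ and $f_j=\overline{E^0_j}\,\phi/(\chi-q_j)$.

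Let $\mathcal F$ be a finite-dimensional space of functionals, each a finite combination of values and derivatives at points of $\Omega^-$. Assume that $\mathcal F$ is invariant under $\ell\mapsto\ell[\lambda\,\cdot\,]$. In a basis $\ell_a$, write $\ell_a[\lambda h]=\sum_b\ell_b[h]L_{ba}$. The spectrum of $L$ lies in $\mathbb C^+$.

Let $Y=(\psi;F)$ be the matrix with columns $\ell_a[\Phi^0]$, where $\psi$ is its first row. Then $M=\int_{-\infty}^x\psi^\dagger\psi\,dy$ is positive definite, and (8) gives $Y^\dagger JY=i(ML-L^\dagger M)$. The Darboux dressing theorem [16] states that

$$E=E^0-i\psi M^{-1}F^\dagger,\qquad T(\lambda)=1+iYM^{-1}(\lambda-L^\dagger)^{-1}Y^\dagger J \tag{9}$$

give a solution $E$ of (1) and solutions $\Phi=T\Phi^0$ of (8) for this $E$. We call $E$ a *Darboux solution*. The choice $\mathcal F=0$ gives $E^0$.

For $\chi\in\mathbb C^-$ put $c(\chi)=\int_{-\infty}^x\psi^\dagger e^{i\theta(\chi)}dy$. By (8), $c=-i(\lambda-L^\dagger)^{-1}Y^\dagger J\Phi^0$. So the first component of $\Phi$ is $me^{i\theta}$, where

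$$m(\chi)=1-e^{-i\theta(\chi)}\psi M^{-1}c(\chi),\qquad E_j=m(q_j)E_j^0. \tag{10}$$

The function $m$ is rational in $\chi$, with $m(\infty)=1$ and poles only at the conjugates of the support of $\mathcal F$. Also $\ell[me^{i\theta}]=0$ for every $\ell\in\mathcal F$.

Multiplying out (9) gives

$$T(\lambda_1)^\dagger JT(\lambda)=J-i(\lambda-\bar\lambda_1)\,JY(\bar\lambda_1-L)^{-1}M^{-1}(\lambda-L^\dagger)^{-1}Y^\dagger J. \tag{11}$$

For $\chi,\chi_1\in\mathbb C^-$ and $\lambda_1=\lambda(\chi_1)$, it follows that

$$\Phi(\chi_1)^\dagger J\Phi(\chi)=i(\lambda-\bar\lambda_1)K(\chi,\chi_1),\qquad K=\int_{-\infty}^xe^{i\theta(\chi)}\overline{e^{i\theta(\chi_1)}}dy-c(\chi_1)^\dagger M^{-1}c(\chi). \tag{12}$$

Here $K(\chi,\chi)$ is the squared distance in $L^2(-\infty,x)$ from $e^{i\theta(\chi)}$ to the span of the $\psi_a$. Thus $\Phi^\dagger J\Phi>0$ on $D^-$. On the rest of $D$, (11) gives $\Phi^\dagger J\Phi\ge(1-\omega)|e^{i\theta}|^2>0$. Consequently $u=f/\phi$, viewed as a function of $\lambda$, is holomorphic off $\Gamma$ and satisfies

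$$|u|<1,\qquad u=E^\dagger/\lambda+O(\lambda^{-2}). \tag{13}$$

Put $m^*(\chi)=\overline{m(\bar\chi)}$. Equation (11) with $\lambda_1=\bar\lambda$ gives $mm^*\,[1-u(\bar\lambda)^\dagger u(\lambda)]=\lambda'(\chi)$. Hence

$$mm^*=1+\frac{|E|^2-\rho_0}{\chi^2}+O(\chi^{-3}). \tag{14}$$

By (10), $m$ is a smooth function of the subspace $V(x,t)=\mathrm{span}\{y\mapsto\psi_a(x+y,t)\}$ of $L^2(-\infty,0)$. This subspace moves under a linear flow on a compact Grassmannian. So $E$ and all its derivatives are bounded.

A *rogue wave* is a Darboux solution for which $\mathcal F$ is spanned by functionals each supported at a single zero $\chi_c\in\mathbb C^-$ of $\lambda'$. One first derivative gives the fundamental solutions of [2,5]. Higher derivatives give all orders, and several zeros may be used at once. The exponentials cancel in (10), so $E_j/E^0_j$ is rational in $x,t$.

These solutions are localized in both variables. At $\chi_c$ choose a basis of distinct orders $d_1,\dots,d_n$, and put $\xi=x-2\chi_ct$, so that $|\xi|$ is comparable to $|x|+|t|$. Up to normalization, $\psi_a=e^{i\theta(\chi_c)}P_a(\xi,t)$. Here $P_a$ is $\xi^{d_a}$ plus other monomials $\xi^jt^l$ with $j+2l\le d_a$. Therefore $\xi^{-d_a}P_a(\xi+\xi s,t)\to(1+s)^{d_a}$ coefficientwise as $|\xi|\to\infty$.

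The limit polynomials have nonzero Wronskian at $s=0$. So for large $|\xi|$ the span has a basis $s^j+O(s^n)$, $0\le j<n$, with bounded coefficients. Setting $s=y/\xi$ shows that this part of $V$ tends to $\mathrm{span}\{y^je^{i\chi_cy}:j<n\}$. For the limiting subspace, the zeros and poles of $m$ force it to be the product of the factors $[(\chi-\chi_c)/(\chi-\bar\chi_c)]^n$. Thus $E_j/E^0_j$ tends to a constant of modulus one.

We shall also add functionals supported on pairs $\chi,\chi_1\in\Omega^-$ with $\lambda(\chi)=\lambda(\chi_1)$ and $\chi-\chi_1$ real, all support points being distinct. These describe Akhmediev breathers. The ratio $|e^{i\theta(\chi)}/e^{i\theta(\chi_1)}|=\exp[2t(\chi-\chi_1)\mathrm{Im}\,\chi]$ does not depend on $x$, so a single exponential dominates as $t\to\pm\infty$. The same argument then shows that $E$ tends to $E^0$, up to constant phases, uniformly in $x$. We call these solutions *homoclinic*.

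*Rogue wave height and baseband MI.–* Our first result makes the criterion of [2] quantitative.

**Theorem 1.** *Every rogue wave, of any order, satisfies at every $(x,t)$*

$$|E|^2=\rho_{\rm RW}-\frac1\pi\int_\Sigma|m(s)|^2\,\mathrm{Im}\,z(s+i0)\,ds. \tag{15}$$

*The supremum of $|E|^2$ over all rogue waves and all $(x,t)$ equals $\rho_{\rm RW}$. The maximal gain*

$$\rho_{\rm RW}-\rho_0=\frac1\pi\int_\Sigma\mathrm{Im}\,z(s+i0)\,ds \tag{16}$$

*is positive if and only if there is baseband MI.*

To prove (15), integrate $zmm^*/(2\pi i)$ over a large circle. By (7) and (14) the result is $|E|^2-\rho_{\rm RW}$. Now shrink the circle. The cut $\Sigma$ contributes the integral term of (15), so it remains to show that the poles contribute nothing.

Evaluating the integral in (10) gives

$$m^*(\chi)=1+\sum_b\gamma_b\,\ell_b\big[s\mapsto e^{i\theta(s)}/(\chi-s)\big],$$

with $\gamma_b$ independent of $\chi$. The residues of $zmm^*$ in $\mathbb C^-$ therefore sum to $\sum_b\gamma_b\,\ell_b[zme^{i\theta}]$. Take each $\ell_b$ supported at one $\chi_c$. Near that point $z$ is a holomorphic function of $\lambda$, so $\ell_b[z\,\cdot\,]\in\mathcal F$. Each term therefore vanishes. The residues in $\mathbb C^+$ are the complex conjugates, and (15) follows.

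Taking $m=1$ gives (16), and $\Sigma$ is nonempty exactly when $k<N$. That $\rho_{\rm RW}$ is approached is proved below, together with the analogous statement for $\rho_{\rm MI}$.

*Defocusing VNLSE and the ceiling of MI.–* Now let $E$ be any smooth solution that is bounded, with its $x$-derivatives, for $t$ in compact intervals. For $\lambda\in\mathbb C^+$ we use the Weyl functions of the self-adjoint Dirac system in (8) [17]. The solutions with $e^{-i\lambda x/2}\Phi$ square integrable at $+\infty$ form a line $f=u\phi$. Those square integrable at $-\infty$ form a hyperplane $\phi=vf$. The column $u$ and the row $v$ are holomorphic in $\lambda$. They are the unique solutions of

$$u_x=iE^\dagger-i\lambda u+i(Eu)u,\qquad v_x=i\lambda v-iE-i(vE^\dagger)v \tag{17}$$

that stay in the unit ball on the right and left half-lines, respectively.

The integral form of the first equation is $u(x)=-i\int_x^\infty e^{i\lambda(y-x)}[E^\dagger+(Eu)u]\,dy$. As $\lambda\to i\infty$ it gives first $u=O(1/\lambda)$, and then $\lambda u\to E^\dagger$. Likewise $\lambda v\to E$.

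For almost every real $\lambda$, use boundary values to define $r(\lambda)\in[0,1]$ by

$$1-r^2=\frac{(1-|u|^2)(1-|v|^2)}{|1-vu|^2}, \tag{18}$$

with $r=1$ if $|u|=1$ or $|v|=1$. This reflection coefficient is the pseudohyperbolic distance between $u$ and $v^\dagger$ in the ball.

**Theorem 2.** *(i) The function $r$ is independent of $x$ and $t$, and*

$$|E(x,t)|\le\frac1{2\pi}\int_{\mathbb R}\arcsin r(\lambda)\,d\lambda. \tag{19}$$

*(ii) Let $B$ be any Darboux solution, possibly $E^0$. Let $\eta\in C_c^\infty(\mathbb R;\mathbb C^N)$ have $\|\eta\|=\int(|\eta|+|\eta_x|+|\eta_{xx}|)\,dx\le1$. The solution with initial value $B(\cdot,0)+\eta$ and with $E-B$ in every Sobolev space $H^s$ is global, and*

$$\sup_{x,t}|E|\le\frac{|\Gamma|}4+C\|\eta\|, \tag{20}$$

*where $C$ depends only on $\Gamma$.*

*(iii) The supremum of $|E|^2$ over all homoclinic solutions and all $(x,t)$ equals $\rho_{\rm MI}$. Thus $|\Gamma|/4$ cannot be lowered in (20).*

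We begin with (i). For fixed $\lambda$, the $t$-propagator of (8) is bounded uniformly in $x$. So the propagators in both variables carry Weyl subspaces to Weyl subspaces. They are entire in $\lambda$, and belong to $U(1,N)$ for real $\lambda$. The hyperplane $\phi=vf$ is the $J$-orthogonal complement of $(1;v^\dagger)$. Hence $u$ and $v^\dagger$ are moved by the same automorphism of the ball, and $r$ is invariant.

Fix $(x,t)$ with $E\neq0$. Put $e=E^\dagger/|E|$, $s_1=e^\dagger u$, $s_2=ve$, and

$$G=\log\frac{1+s_1}{1-s_1}+\log\frac{1+s_2}{1-s_2}.$$

Then $|\mathrm{Im}\,G|<\pi$ in $\mathbb C^+$, and $\lambda G\to4|E|$ as $\lambda\to i\infty$. The Poisson formula gives $4|E|\le\pi^{-1}\int_{\mathbb R}|\mathrm{Im}\,G|\,d\lambda$.

On the real axis, $\mathrm{Im}\,G=\arg w_1-\arg w_2$, where $w_1=(1+s_1)/(1-s_1)$ and $w_2=(1+\bar s_2)/(1-\bar s_2)$. Where $r<1$, the Schwarz–Pick lemma gives

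$$r\ge\frac{|w_1-w_2|}{|w_1+\bar w_2|}\ge\frac{|w_1-w_2|}{|w_1|+|w_2|}\ge\Big|\sin\frac{\arg w_1-\arg w_2}2\Big|.$$

Thus $|\mathrm{Im}\,G|\le2\arcsin r$, which also holds where $r=1$. This proves (19).

For (ii), let $u_B$ be the function (13) of $B$. The functions $u_B(\lambda)$ and $u_B(\bar\lambda)^\dagger$ solve (17) and stay in the ball, so they are the Weyl functions of $B$. Hence $B$ has $r=0$ off $\Gamma$, and $|B|\le|\Gamma|/4$ by (19).

Since $u_B(\infty)=0$, the maximum principle gives $|u_B|\le e^{-\mathcal G}$, where $\mathcal G$ is the Green function of the complement of $\Gamma$ with pole at infinity. Uniformly in $B$ and $x$, we therefore have $|u_B|\le C/|\lambda|$ for large $\lambda$, and $1-|u_B|^2\ge C^{-1}\mathrm{dist}(\lambda,\Gamma)^{1/2}$ for bounded $\lambda$.

Take $t=0$ and real $\lambda\notin\Gamma$. Both $u$ and $v^\dagger$ solve the first equation of (17), which we write as $u_x=\mathcal X(u)$. To the right of the support of $\eta$ we have $u=u_B$, and to the left $v^\dagger=u_B$.

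Let $w(x)$ be any curve in the ball that equals $u_B$ for large $|x|$. The flow of $\mathcal X$ is a hyperbolic isometry. Pulling $w$ back to a fixed $x$ by this flow gives a path from $v^\dagger$ to $u$, so

$$\arcsin r\le\operatorname{artanh}r\le\int\frac{|w_x-\mathcal X(w)|}{1-|w|^2}\,dx. \tag{21}$$

For bounded $\lambda$, choose $w=u_B$. The numerator is at most $2|\eta|$, so $\arcsin r\le C\|\eta\|\,\mathrm{dist}(\lambda,\Gamma)^{-1/2}$.

For large $\lambda$, choose $w=u_B+\eta^\dagger/\lambda+i\eta_x^\dagger/\lambda^2$. The terms of orders $1$ and $1/\lambda$ cancel, leaving a numerator at most $C\lambda^{-2}(|\eta|+|\eta_x|+|\eta_{xx}|)$. So $\arcsin r\le C\|\eta\|\lambda^{-2}$.

Both bounds are integrable, and $\Gamma$ contributes at most $|\Gamma|/4$ to (19). This proves (20) on the interval of existence. An $H^s$ solution continues as long as it stays bounded, so the solution is global. The upper bound in (iii) is the case $\eta=0$.

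*Both ceilings are approached.–* We construct rogue waves with $|E(0,0)|^2\to\rho_{\rm RW}$, called case (a), and homoclinic solutions with $|E(0,0)|^2\to\rho_{\rm MI}$, called case (b).

Let $H^2$ be the Hardy space of $\mathbb C^-$, with $\|h\|^2=(2\pi)^{-1}\int|h|^2ds$. At $x=t=0$, the Paley–Wiener theorem identifies $K$ in (12) as the reproducing kernel of

$$W_{\mathcal F}=\{h\in H^2:\ell[h]=0\text{ for all }\ell\in\mathcal F\}.$$

We choose $\mathcal F$ so that this space approximates a model space whose kernel is explicit. We use outer functions and Carleson's embedding theorem, and the fact that a Smirnov-class function with $L^2$ or $L^\infty$ boundary values lies in $H^2$ or $H^\infty$ [18].

Define a holomorphic map $p$ from $\mathbb C^-$ onto a domain $X$, and a set $S\subset\mathbb R$, as follows.

- (a) $p=z(\chi)$, $X=\mathbb C^-$, and $S=\Sigma$.
- (b) $p=\lambda(\chi)$, $X=\mathbb C^+\cup\mathbb C^-\cup\operatorname{int}\Gamma$, and $S=\{s\in\mathbb R:\lambda(s)\in\Gamma\}$. Here $\partial X$ includes both banks of $\mathbb R\setminus\Gamma$.

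The set $\mathbb R\setminus S$ covers $\partial X$ with a multiplicity $\nu(s)$. It equals $1$ off $I$. On $I_i$ it equals $N_i$ in case (a) and $N$ in case (b).

For $\epsilon>0$, let $\Theta$ be the outer function in $\mathbb C^-$ with $|\Theta|^2=|p'|/\nu$ on $\mathbb R\setminus S$ and $|\Theta|^2=\epsilon|p'|$ on $S$. It exists because $p'$ is a nonzero algebraic function. If $h=\Theta\cdot(g\circ p)$, then

$$\|h\|^2=\|g\|_\partial^2+\epsilon\|g\|_S^2, \tag{22}$$

where $\|g\|_\partial^2=(2\pi)^{-1}\int_{\partial X}|g|^2|dp|$ and $\|g\|_S^2=(2\pi)^{-1}\int_S|g\circ p|^2|p'|\,ds$.

*Step 1: choice of the solutions.* At each zero $\chi_c\in\mathbb C^-$ of $\lambda'$, take all functionals of order at most $n$ that annihilate $\Theta\lambda^j$ for every $j\ge0$. Their span $\mathcal F_n$ is invariant under multiplication by $\lambda$, and defines a rogue wave.

Suppose that $h\in W_{\mathcal F_n}$ for all $n$. Then $h/\Theta$ is a holomorphic function of $\lambda$ near each $\chi_c$. Consider its $N_i$ branches over $\mathbb C^+$, obtained from the preimages in $\Omega_i^-$. A loop around one critical value leaves each branch unchanged. Such loops generate the monodromy, which is transitive because $\Omega_i^-$ is connected. So the branches coincide, and $h/\Theta=H_i\circ\lambda$ on $\Omega_i^-$ with $H_i$ holomorphic in $\mathbb C^+$.

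In case (b) we add conditions that force $H_i=H_{i+1}$. Let $y_i(\lambda)$ be the largest $|\mathrm{Im}\,\chi|$ among the preimages of $\lambda$ in $\Omega_i^-$. It is continuous on $\mathbb C^+$. Its limit is positive inside $\Gamma_i$ and zero on the other gaps. Hence $y_i=y_{i+1}$ somewhere on every semicircle joining the interiors of $\Gamma_i$ and $\Gamma_{i+1}$.

This gives uncountably many $\lambda\in\mathbb C^+$ with preimages $\chi\in\Omega_i^-$ and $\chi_1\in\Omega_{i+1}^-$ whose difference is real. For each $i<k$, select a sequence of them that accumulates in $\mathbb C^+$, with all selected values distinct and noncritical. For the first $n$ pairs of each sequence, add to $\mathcal F_n$ the functional $h\mapsto(h/\Theta)(\chi)-(h/\Theta)(\chi_1)$. The resulting solution is homoclinic. If $h$ lies in every $W_{\mathcal F_n}$, the identity theorem gives $H_i=H_{i+1}$.

On $D^-$ the map $p$ is injective, and near each lower arc of $\partial\Omega$ it is conformal. So in both cases the spaces $W_{\mathcal F_n}$ decrease to

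$$W=\{h\in H^2:\ h=\Theta\cdot(g\circ p),\ g\text{ holomorphic on }X\}.$$

Their orthogonal projections converge strongly. Their kernels therefore converge pointwise to the kernel of $W$, which we write as $\Theta(\chi)\overline{\Theta(\chi_1)}\,\kappa_\epsilon(p,p_1)$.

*Step 2: the model kernel.* Each $g$ occurring in $W$ belongs to the Hardy space of each half-plane $\mathbb C^\pm$ contained in $X$. Indeed, $p'/\Theta^2$ is of Smirnov class with bounded boundary values, so $|g\circ p|^2|p'|\le C_\epsilon|h|^2$ in $\mathbb C^-$. The preimages of horizontal lines lie on real algebraic curves of bounded degree. Arclength on them is therefore a Carleson measure with a uniform constant. This bounds $\int|g|^2|dp|$ uniformly over horizontal lines.

Put $\sigma(\lambda)=\frac14\int_\Gamma ds/(\lambda-s)$, so that $\sigma(\lambda-i0)=\sigma(\lambda+i0)+i\pi/2$ on $\Gamma$. Its continuation $\hat\sigma$ from $\mathbb C^-$ to the domain $X$ of case (b) equals $\sigma+i\pi/2$ on $\mathbb C^+$. For $p_1\in p(D^-)$ define

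$$\text{(a)}\ \ \kappa(p,p_1)=\frac1{i(p-\bar p_1)},\qquad \text{(b)}\ \ \kappa(p,p_1)=\frac{\cosh\big(\hat\sigma(p)-\overline{\sigma(p_1)}\big)}{i(p-\bar p_1)}. \tag{23}$$

In (b) the numerator vanishes at $p=\bar p_1$, so $\kappa$ is holomorphic on $X$. In both cases $\kappa(\cdot,p_1)$ is algebraic and has finite norm (22), its singularities in (b) being at most of order $1/4$. Thus $\Theta\cdot\kappa(p(\cdot),p_1)\in W$.

We claim that every $g$ occurring in $W$ satisfies

$$g(p_1)=\langle g,\kappa(\cdot,p_1)\rangle_\partial. \tag{24}$$

In case (a) this is Cauchy's formula. In case (b), the values of $g\bar\kappa$ on the lower and upper banks are the boundary values of

$$G_-=\frac{ig\cosh(\sigma-\sigma(p_1))}{p-p_1}\ \text{ on }\mathbb C^-,\qquad G_+=\frac{g\sinh(\sigma-\sigma(p_1))}{p-p_1}\ \text{ on }\mathbb C^+.$$

Cauchy's theorem gives $\int_{\mathbb R}G_-=2\pi g(p_1)$ and $\int_{\mathbb R}G_+=0$. On $\Gamma$, the jump of $\sigma$ gives $G_-+G_+=0$. Adding the two integrals proves (24).

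*Step 3: the limit $\epsilon\to0$.* Fix $p_1$ and let $d=\kappa-\kappa_\epsilon$. Comparing the two reproducing formulas gives

$$\|d\|_\partial^2+\epsilon\|d\|_S^2=\epsilon\langle d,\kappa\rangle_S.$$

Hence $\|d\|_\partial\le\sqrt\epsilon\,\|\kappa\|_S$. By (24), $\kappa_\epsilon\to\kappa$ pointwise on $p(D^-)\times p(D^-)$.

*Step 4: reading off the height.* For $\chi,\chi_1\in D^-$, (12) says that $K$ equals

$$\frac{1-u(\lambda_1)^\dagger u(\lambda)}{i(\lambda-\bar\lambda_1)}$$

times a nonvanishing function of $\chi$ and the conjugate of its value at $\chi_1$. The kernel $\kappa$ has the same form, with $u$ replaced by

$$\text{(a)}\ \ \tilde u_i=\frac{\tilde a_i}{z-\tilde q_i},\qquad\text{(b)}\ \ \tilde u=\tanh\sigma.$$

These factors, and $\Theta$, cancel in $|K(\chi,\chi_1)|^2/[K(\chi,\chi)K(\chi_1,\chi_1)]$. Choose a diagonal sequence with $\epsilon\to0$ and $n\to\infty$ for which this ratio converges to its model value on a countable dense set of pairs.

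By (13) and Montel's theorem, a subsequence has $u\to u_\infty$ locally uniformly on the sphere minus $\Gamma$. Here $u_\infty(\infty)=0$, and hence $|u_\infty|<1$. For all $\lambda,\lambda_1\in\mathbb C^-$, the quantity

$$\frac{|1-u(\lambda_1)^\dagger u(\lambda)|^2}{(1-|u(\lambda)|^2)(1-|u(\lambda_1)|^2)}$$

then has the same value for $u_\infty$ and $\tilde u$. Letting $\lambda_1\to\infty$ gives $|u_\infty|=|\tilde u|$.

Since the convergence is uniform near infinity, (13) yields $|E(0,0)|\to\lim_{\lambda\to\infty}|\lambda\tilde u|$. This limit is $\sqrt{\rho_{\rm RW}}$ in case (a) and $|\Gamma|/4$ in case (b). Theorems 1 and 2 are now proved.

*Comparison of the two ceilings.–* The function $\min\{1,\cdot\}$ is subadditive and concave, and $\int\min\{1,a^2/s^2\}\,ds=4a$. Subadditivity in (4) gives $|\Gamma|\le4\sum a_j$. Jensen's inequality in (4), applied to the reduced wave, gives $|\Gamma|\ge4\sqrt{\rho_{\rm RW}}$, strictly if $k\ge2$. Therefore

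$$\rho_0\le\rho_{\rm RW}\le\rho_{\rm MI}\le\Big(\sum_ja_j\Big)^2\le N\rho_0. \tag{25}$$

The first inequality is strict exactly when there is baseband MI. The second is strict exactly when $\Gamma$ is disconnected. For $N=2$, baseband MI means $k=1$, so the two ceilings then coincide and are given by (4).

Linear growth in $N$ does occur. Take $N\ge3$ equal amplitudes $a$, with consecutive $q_j$ separated by $2\sqrt2\,a$. Then $\omega>1$ between the outermost poles, so $k=1$. Equation (4) gives $|\Gamma|\ge2\sqrt2\,(N-1)a+4a$, and hence $\rho_{\rm RW}>N\rho_0/2$. Defocusing rogue waves can thus exceed twice the total background amplitude when $N\ge8$. By (25), they never do when $N\le4$.

Finally take the symmetric example of [2], with $a_1=a_2=a$ and $q_1=-q_2=q$. Put $b=\sqrt{a^2+4q^2}$. The critical values of $\lambda$ are $\pm\beta$ and $\pm\alpha$, where

$$\beta^2=\frac{(b+3a)^3}{4(b+a)},\qquad\alpha^2=\frac{(b-3a)^3}{4(b-a)}.$$

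- For $q^2<2a^2$ the MI is baseband. Then $\Gamma=[-\beta,\beta]$ and $\rho_{\rm RW}=\rho_{\rm MI}=\beta^2/4$.
- For $q^2>2a^2$ the MI is passband. Then $\Gamma=[-\beta,-\alpha]\cup[\alpha,\beta]$, so $\rho_{\rm RW}=\rho_0$ while $\rho_{\rm MI}=(\beta-\alpha)^2/4$.

We have $d\beta/db=\frac b2(b+3a)^{1/2}(b+a)^{-3/2}$, and $d\alpha/db$ follows by $a\to-a$. The first exceeds the second for $b>3a$, because

$$(b+3a)(b-a)^3-(b-3a)(b+a)^3=16a^3b.$$

So at fixed $a$, the ceiling $\rho_{\rm MI}$ increases continuously from $\rho_0$ to $2\rho_0$ as $|q|$ grows. Every passband background in this family carries homoclinic waves higher than all rogue waves on the baseband backgrounds with the same amplitudes.

*Conclusions.–* We have found the exact maximal intensity of defocusing vector rogue waves, over all orders and for every number of components. Baseband MI is the condition under which this maximum exceeds the background, and (16) measures the excess. MI in general has the ceiling $|\Gamma|^2/16$. It is approached by homoclinic waves, and small localized perturbations can exceed it only by an amount proportional to their size, at any time.

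The results have three limits. Theorem 1 concerns the Darboux family of rogue waves defined above, although (19) applies to arbitrary bounded solutions. Sharpness of (20) is proved with homoclinic solutions, and we do not claim that compactly supported perturbations of $E^0$ itself approach the ceiling. Backgrounds for which $\lambda'$ has a multiple real zero are not treated.
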